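# Energy equality and generic convergence for signed fractional nonlinear diffusion on arbitrary bounded domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $\partial_t(|u|^{q-2}u)+(-\Delta)^\theta u=0$, $0<\theta\le1$, with the Dirichlet condition on a bounded domain with no boundary regularity. We prove that every weak solution satisfies the energy equality, and that the problem is well posed in the strong energy norm. For Sobolev-subcritical fast diffusion, we prove that every solution whose datum lies outside a closed, nowhere dense hypersurface takes one sign before extinction. After rescaling, such a solution converges to a single profile, uniformly in relative error and with a rate.

## 1. Introduction

### Setting

Let $\Omega\subset\mathbb R^d$, $d\ge1$, be any bounded connected open set. Let $0<\theta\le1$, $1<q<\infty$, and write
$$p=q-1,\qquad q'=q/p,\qquad c_q=4/(qq'),\qquad r^{[a]}=|r|^{a}\operatorname{sgn}r .$$
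Put $2^*=2d/(d-2\theta)$ if $d>2\theta$, and $2^*=\infty$ otherwise.

For $\theta=1$, let $X=H^1_0(\Omega)$ with the Dirichlet inner product. For $\theta<1$, let $X=\{f\in H^\theta(\mathbb R^d):f=0\text{ a.e. outside }\Omega\}$ with the Gagliardo inner product. We denote the inner product by $\mathcal E$, the norm by $\|\cdot\|$, the dual norm by $\|\cdot\|_*$, and the $L^r(\Omega)$ norm by $\|\cdot\|_r$. The operator $A=(-\Delta)^\theta:X\to X^*$ is the Riesz map, and $G=A^{-1}$. Set $V=X\cap L^q$, so that $V^*=X^*+L^{q'}$.

We consider
$$\partial_t\rho+Au=0,\qquad \rho=u^{[p]},\qquad \rho(0)=\rho_0\in V^*. \tag{1.1}$$
A *solution* is a function $u\in L^2_{\rm loc}((0,\infty);X)\cap L^q_{\rm loc}((0,\infty);L^q)$ such that
$$\rho-\rho_0\in C([0,\infty);X^*)\cap W^{1,2}_{\rm loc}((0,\infty);X^*),$$
this function vanishes at $t=0$, and the equation holds for a.e. $t$. For $\rho_0\in X^*$ these are the weak solutions of Akagi and Salin [AS].

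Suppose $q<2^*$, $q\neq2$ and $\rho_0\ne0$. If $q>2$, the solution vanishes at a finite time $T$, and we put
$$v(s)=(T-t)^{-1/(q-2)}u(t),\qquad t=T(1-e^{-s}).$$
If $q<2$, we put $v(s)=(1+t)^{1/(2-q)}u(t)$ with $t=e^s-1$. In both cases
$$\partial_sv^{[p]}+Av=\lambda v^{[p]},\qquad \lambda=p/|q-2|. \tag{1.2}$$
Let $\omega$ be the set of limit points of $v(s)$ in $X$ as $s\to\infty$. Its elements, called *profiles*, are nonzero *stationary solutions*: $A\phi=\lambda\phi^{[p]}$. For $q>2$, let $L_\phi=A-\lambda p|\phi|^{q-2}$.

### Previous results

**Well-posedness.** The main theorem of [AS] (Theorem 3.5) treats $\rho_0=u_0^{[p]}$ with $u_0\in V$, assuming in addition that $\rho_0\in L^{(2^*)'}$ when $q>2^*$. It gives an energy *inequality*, weak continuity and right-continuity in $X$, and continuous dependence of $\rho$ in $X^*$ and $L^1$. For general $\rho_0\in X^*$ and $q>2^*$, the inequality is obtained only from almost every initial time [AS, Remark 4.5]. Equality follows from the regularity theory of Jin and Xiong [JX1] for bounded positive solutions with $\theta=1$ on smooth domains.

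**Convergence.** Theorem 3.9 of [AS] gives $v(s)\to\phi$ if $\phi\in\omega$ is nonnegative or $q$ is even. It assumes that $\Omega$ is $C^{1,1}$, and that $d>2\theta$ when $\theta<1$.

For nonnegative solutions with $q>2$ and $\theta=1$ on smooth domains, the following are known:

- the global Harnack principle [DKV];
- convergence [FS], also in relative error [BGV];
- the exponential rate at nondegenerate profiles [BF], and an algebraic rate in general [JX2];
- a dichotomy between exponential and algebraic decay [CMS].

Energy-norm rates and their optimality are studied in [AM] for nondegenerate profiles and in [AIM] for Morse–Bott profiles. For $\theta<1$, König and Yu [KY] obtain the Harnack principle, convergence in relative error, and the rate at nondegenerate profiles, for positive solutions on smooth domains. To my knowledge, all results on relative error assume a regular boundary and a nonnegative solution.

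**Sign-changing solutions.** Sign-changing profiles are known to be unstable under additional hypotheses such as isolation [AK]. I know of no earlier convergence theorem for generic sign-changing data on a given domain with general $q$.

### New results

**Theorem A.** *Let $1<q<\infty$. For every $\rho_0\in V^*$, problem (1.1) has a unique solution. Let $I=[0,\infty)$ if $\rho_0=u_0^{[p]}$ with $u_0\in V$, and let $I=(0,\infty)$ otherwise.*

*(a) We have $u\in C(I;V)$, $\partial_t\rho\in C(I;X^*)$ and $w:=u^{[q/2]}\in W^{1,2}_{\rm loc}(I;L^2)$.*

*(b) For all $s<t$ in $I$,*
$$\frac1{q'}\frac d{dt}\|u(t)\|_q^q=-\|u(t)\|^2,\qquad c_q\int_s^t\|\partial_tw\|_2^2+\frac12\|u(t)\|^2=\frac12\|u(s)\|^2. \tag{1.3}$$

*(c) If $\rho_{0,n}\to\rho_0$ in $V^*$, then $u_n\to u$ in $V$ locally uniformly on $(0,\infty)$. If $u_{0,n}\to u_0$ in $V$, the convergence is locally uniform on $[0,\infty)$.*

This removes the extra integrability assumption of [AS]. It also gives equality in place of inequality, continuity in place of right-continuity, and continuous dependence in the energy norm.

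**Theorem B.** *Let $2<q<2^*$ and $\rho_0\in X^*\setminus\{0\}$.*

*(a) Let $\phi\in\omega$. Then $v(s)\to\phi$ in $X$ in each of these cases: (i) $\phi$ does not change sign; (ii) $q$ is an even integer; (iii) $\dim\ker L_\phi\le1$. In case (i), this also holds for $1<q<2$.*

*(b) Let $0\le\phi\in\omega$. Let $\Lambda_*$ be the least eigenvalue larger than $\lambda p$ of $A\psi=\Lambda\phi^{q-2}\psi$, and let $\gamma=\Lambda_*/p-\lambda$. Consider the two quantities*
$$\|v(s)/\phi-1\|_\infty\qquad\text{and}\qquad\|v(s)-\phi\|.$$
*Either both are $O(e^{-\gamma s})$, or both lie between $c/s$ and $Cs^{-\nu}$ for large $s$, with $c,C,\nu>0$. The second alternative requires $\ker L_\phi\ne\{0\}$.*

*(c) Let $\phi$ be any positive stationary solution and let $0<t_0<T$. Then $|u(t)|\le C(T-t)^{1/(q-2)}\phi$ for $t_0\le t<T$. If $\rho_0\ge0$, then also $u(t)\ge C^{-1}(T-t)^{1/(q-2)}\phi$ for these $t$.*

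The next theorem shows that (b) applies to $u$ or $-u$ for all data outside a hypersurface. Order $X^*$ by duality with nonnegative functions. Let $\mathcal P$ be the set of data for which $u(t)\ge0$ and $u(t)\ne0$ at some $t>0$. Put $\mathcal S=X^*\setminus(\mathcal P\cup-\mathcal P)$.

**Theorem C.** *Let $2<q<2^*$.*

*(a) $\mathcal P$ and $-\mathcal P$ are disjoint open cones. A nonzero datum belongs to $\mathcal P$ if and only if $v$ converges to a positive profile.*

*(b) If $\rho_1\le\rho_2$ are distinct data, then $\rho_1\in-\mathcal P$ or $\rho_2\in\mathcal P$.*

*(c) For each nonzero $\eta\ge0$ in $X^*$, there is a continuous function $\tau_\eta:X^*\to\mathbb R$ such that $\rho_0+\tau\eta$ belongs to $\mathcal P$, $\mathcal S$ or $-\mathcal P$ according as $\tau>\tau_\eta(\rho_0)$, $\tau=\tau_\eta(\rho_0)$ or $\tau<\tau_\eta(\rho_0)$.*

Thus $\mathcal S$ is a continuous graph over any closed hyperplane transversal to $\eta$. Convergence in relative error holds for an open dense set of $\rho_0\in X^*$, and likewise for an open dense set of $u_0\in X$. In particular, every sign-changing stationary solution is a limit in $X$ of data with positive profiles.

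To my knowledge, the three theorems are new even for $\theta=1$. They do not settle convergence for data in $\mathcal S$ when $q$ is not even and every profile has $\dim\ker L_\phi\ge2$. Nor do they treat sign-changing profiles for $q<2$.

### Standard facts

We use the following properties of $A$. None requires boundary regularity.

- **(F1)** $C_c^\infty(\Omega)\subset X$, and $X$ embeds compactly in $L^r$ for $r<2^*$.
- **(F2)** If $f\in X$, then $f_+\in X$ and $\mathcal E(f,f_+)\ge\|f_+\|^2$. The bounded truncations of $f$ converge to $f$ in $X$.
- **(F3)** (Maximum principle.) $G$ and $(A+1)^{-1}$ preserve order, and map nonzero nonnegative functions to a.e. positive functions.
- **(F4)** (Picone's inequality.) If $q<2^*$, $0\le r\in L^{q'}$, $r\ne0$ and $Z=Gr$, then $\int r f^2/Z\le\|f\|^2$ for every $f\in X$.

To obtain (F4), take $f$ bounded and test $AZ=r$ with $f^2/(Z+\varepsilon)$. Use $(a-b)(x^2/a-y^2/b)\le(x-y)^2$ for $a,b>0$, or its differential version, and then Fatou's lemma.

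We also use the *Radon–Riesz property*: in a uniformly convex space, $f_n\rightharpoonup f$ and $\limsup\|f_n\|\le\|f\|$ imply $f_n\to f$.

## 2. Proof of Theorem A

**Step 1: stability and uniqueness.** Let $u,\tilde u$ be solutions, and write $\rho_0-\tilde\rho_0=a+b$ with $a\in X^*$ and $b\in L^{q'}$. Then $e=\rho-\tilde\rho-b$ is continuous in $X^*$ and $e(0)=a$. Since $u-\tilde u\in V$ for a.e. $t$,
$$\frac12\frac d{dt}\|e\|_*^2+\int(\rho-\tilde\rho)(u-\tilde u)=\int b\,(u-\tilde u). \tag{2.1}$$
Taking $a=b=0$ gives uniqueness. Taking $\tilde u=0$ and using Young's inequality gives
$$\int_0^t\|u\|_q^q\le \frac{q'}2\|a\|_*^2+t\|b\|_{q'}^{q'}\qquad\text{when }\rho_0=a+b. \tag{2.2}$$

**Step 2: existence.** We use the following theorem [Br, Theorems 3.1, 3.2 and Corollary 4.4].

Let $\Phi$ be proper, convex and lower semicontinuous on a Hilbert space, and let $z_0\in\overline{D(\Phi)}$. Then $z'\in-\partial\Phi(z)$, $z(0)=z_0$, has a solution that is continuous on $[0,\infty)$ and given by $z(t)=\lim_n(\mathrm{Id}+\frac tn\partial\Phi)^{-n}z_0$. On $(0,\infty)$, and on $[0,\infty)$ if $z_0\in D(\partial\Phi)$, it has these properties:

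- $z$ and $\Phi(z)$ are locally Lipschitz, and $\Phi(z)'=-\|z'\|^2$ a.e.;
- the right derivative of $z$ exists everywhere, belongs to $-\partial\Phi(z)$, is right-continuous, and has nonincreasing norm.

On $X^*$, define $\Phi(z)=\frac1{q'}\|\rho_0+z\|_{q'}^{q'}$ if $\rho_0+z\in L^{q'}$, and $\Phi(z)=\infty$ otherwise. This function is convex, and it is lower semicontinuous by weak compactness in $L^{q'}$. Its domain contains a translate of $L^\infty$, so it is dense.

If $\xi\in\partial\Phi(z)$, differentiation in bounded directions gives $G\xi=(\rho_0+z)^{[1/p]}$. Conversely, if $u=(\rho_0+z)^{[1/p]}\in V$, then $Au\in\partial\Phi(z)$ by convexity.

The theorem with $z_0=0$ therefore produces a solution of (1.1). On $I$, it is right-continuous and locally bounded in $X$, the function $\|u\|_q^q$ is locally Lipschitz, and the first identity in (1.3) holds a.e. Since $\rho$ is continuous in $V^*$ and $\|\rho\|_{q'}$ is continuous, Radon–Riesz gives $\rho\in C(I;L^{q'})$. Hence $u\in C(I;L^q)$, and $u$ is weakly continuous in $X$.

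**Step 3: the energy equality.** For $a\ne b$, put
$$\Theta(a,b)=\frac{(a^{[p]}-b^{[p]})(a-b)}{(a^{[q/2]}-b^{[q/2]})^2},$$
and put $\Theta(a,a)=c_q$. Then $\Theta$ is continuous at $(a,a)$ for $a\neq0$, and
$$c_q\le\Theta\le2. \tag{2.3}$$
The lower bound is the Cauchy–Schwarz inequality for $\int_b^a|r|^{(q-2)/2}dr$. For the upper bound, use
$$2|ab|^{q/2}\le|a|^p|b|+|a||b|^p\le|a|^q+|b|^q.$$
The left inequality gives $\Theta\le1$ when $ab\ge0$, and the right one gives $\Theta\le2$ when $ab<0$.

As in [AS, Remark 4.5], consider the Steklov average $u^\tau(t)=\tau^{-1}\int_t^{t+\tau}u$, and let $D_\tau$ denote the forward difference quotient in time. Then $Au^\tau=-D_\tau\rho$ and $\partial_tu^\tau=D_\tau u$. For $s<t$ in $I$, it follows that
$$\frac12\|u^\tau(s)\|^2-\frac12\|u^\tau(t)\|^2=\int_s^t\!\!\int_\Omega\Theta\big(u(\cdot+\tau),u\big)\,|D_\tau w|^2. \tag{2.4}$$
By right-continuity, the left side tends to $\frac12\|u(s)\|^2-\frac12\|u(t)\|^2$ as $\tau\downarrow0$. The lower bound in (2.3) now shows that $w\in W^{1,2}_{\rm loc}(I;L^2)$. Consequently $|D_\tau w|^2\to|\partial_tw|^2$ strongly in $L^1(\Omega\times(s,t))$.

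The factor $\Theta$ in (2.4) is bounded and tends to $c_q$ in measure on $\{u\ne0\}$. On $\{u=0\}=\{w=0\}$ we have $\partial_tw=0$ a.e. So the right side tends to $c_q\int_s^t\|\partial_tw\|_2^2$, which proves the equality.

In particular, $\|u(t)\|$ is continuous. Hence $u\in C(I;X)$, and (a) and (b) follow.

**Step 4: continuous dependence.** Write $\rho_{0,n}-\rho_0=a_n+b_n$, with $a_n\to0$ in $X^*$ and $b_n\to0$ in $L^{q'}$. By (2.1)–(2.3), on bounded time intervals $\rho_n\to\rho$ uniformly in $V^*$ and $w_n\to w$ in space-time $L^2$.

Thus the functions $F_n=\frac1{q'}\|u_n\|_q^q$ converge in $L^1_{\rm loc}$ to $F=\frac1{q'}\|u\|_q^q$. By (1.3), all these functions are convex and $C^1$. Therefore $F_n\to F$ and $F_n'\to F'$ locally uniformly on $(0,\infty)$. For $t_n\to t>0$, this gives
$$\limsup\|\rho_n(t_n)\|_{q'}\le\|\rho(t)\|_{q'},\qquad \limsup\|u_n(t_n)\|\le\|u(t)\|.$$
If $u_{0,n}\to u_0$ in $V$, the same holds for $t=0$, because both norms are nonincreasing in time. Applying Radon–Riesz first in $L^{q'}$ and then in $X$ gives $u_n(t_n)\to u(t)$ in $V$. This proves (c). ∎

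## 3. The rescaled flow

From now on $q<2^*$ and $q\ne2$, so $V=X$. The two lemmas of this section are essentially contained in [AS]. We include short proofs in our setting.

**Lemma 3.1.** *Ordered data in $X^*$ have ordered solutions.*

*Proof.* Suppose $u_i^{[p]}+\tau Au_i=f_i$ with $f_1\le f_2$. Testing the difference with $(u_1-u_2)_+$ and using (F2) gives $u_1\le u_2$. So the resolvents preserve order, and the limit formula in Step 2 finishes the proof. ∎

Put $y=v^{[q/2]}$ and $J(f)=\frac12\|f\|^2-\frac\lambda q\|f\|_q^q$.

**Lemma 3.2.** *Let $\rho_0\neq0$ and $s_0>0$. The set $\{v(s):s\ge s_0\}$ is relatively compact in $X$, and*
$$\frac d{ds}J(v)=-c_q\|y'\|_2^2,\qquad \int_{s_0}^\infty\|y'\|_2^2<\infty. \tag{3.1}$$
*The set $\omega$ is nonempty, compact and connected. It consists of nonzero stationary solutions, and $J=\lim_{s\to\infty}J(v(s))$ on $\omega$.*

*Proof.* While $u\ne0$, let $R=\|u\|^2/\|u\|_q^2$. By (1.3),
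$$R'=-\frac{2c_q}{\|u\|_q^2}\Big(\|\partial_tw\|_2^2-\frac{(w,\partial_tw)_{L^2}^2}{\|w\|_2^2}\Big)\le0,\qquad (\|u\|_q^{q-2})'=-\frac{q-2}pR.$$
By (F1), $R$ is bounded below by a positive constant. Integration gives finite extinction for $q>2$. In both cases it shows that $\|v\|_q$ and $\|v\|$ are bounded above and away from zero for $s\ge s_0$.

With $\kappa=1/|q-2|$, the identities (1.3) become
$$\tfrac1{q'}(\|v\|_q^q)'=\lambda\|v\|_q^q-\|v\|^2,\qquad \tfrac12(\|v\|^2)'=\kappa\|v\|^2-c_q\big\|y'-\tfrac{q\kappa}2y\big\|_2^2. \tag{3.2}$$
Expanding the square and inserting the first identity gives (3.1).

Let $s_n\to\infty$. Along a subsequence, $v(s_n)\to\phi\ne0$ weakly in $X$ and strongly in $L^q$. By (3.1), $v(s_n+\cdot)\to\phi$ in $C([0,1];L^q)$. Integrating (1.2) over $[s_n,s_n+1]$ shows that $\phi$ is stationary. Integrating the first identity in (3.2) gives
$$\int_{s_n}^{s_n+1}\|v\|^2\to\lambda\|\phi\|_q^q=\|\phi\|^2.$$
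Hence $\lim J(v(s))=J(\phi)$. It follows that $\|v(s_n)\|\to\|\phi\|$, so $v(s_n)\to\phi$ in $X$. Finally, $\omega$ is connected because $v$ is continuous with relatively compact orbit. ∎

For $q>2$ we record two further facts. First, for every $a\ge0$ and $L>0$,
$$v_{a,L}(s)=(Le^{-s})^{-1/(q-2)}u\big(a+L(1-e^{-s})\big) \tag{3.3}$$
solves (1.2). Second, the chain rule and Hölder's inequality show that $v^{[p]}$ is locally $W^{1,2}$ in time with values in $L^{q'}$, and
$$\|J'(v)\|_*=\|\partial_sv^{[p]}\|_*\le C\|\partial_sv^{[p]}\|_{q'}\le C\|v\|_q^{(q-2)/2}\|y'\|_2. \tag{3.4}$$

## 4. A relative error estimate without boundary regularity

Let $q>2$, and let $\phi$ be a nonzero nonnegative stationary solution. By (F3), $\phi>0$ a.e. Put $d\mu=\phi^q\,dx$, and write $|\cdot|_a$ for the norm of $L^a(\mu)$. The ordinary Sobolev inequality reads
$$|z|_q=\|\phi z\|_q\le C\|\phi z\|. \tag{4.1}$$
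This is a weighted Sobolev inequality with exponent $q>2$, valid on every domain. It allows us to run De Giorgi's iteration directly on $v/\phi$, without knowing how $\phi$ behaves near $\partial\Omega$.

Define
$$H_\pm(f)=\int\Big[(f/\phi-1)_\pm^2+(f/\phi-1)_\pm^q\Big]d\mu,\qquad H=H_++H_-.$$
These functionals are continuous on $L^q$, and $H(f)$ is comparable to $\|f^{[q/2]}-\phi^{q/2}\|_2^2$.

**Proposition 4.1.** *There are $\varepsilon_0,C>0$ with the following property. Let $0<\tau\le1$, and let $v\in C([0,\tau];X)$ solve (1.2), with $v^{[q/2]}\in W^{1,2}(0,\tau;L^2)$. Then, for either choice of sign,*
$$\sup_{[0,\tau]}H_\pm(v)+\int_0^\tau\|(v-\phi)_\pm\|^2\le CH_\pm(v(0)). \tag{4.2}$$
*Moreover, for $0<\delta\le\frac12$,*
$$H_\pm(v(0))\le\varepsilon_0\delta^2\tau^{q/(q-2)}\quad\Longrightarrow\quad\pm\big(v(\tau)/\phi-1\big)\le\delta\ \text{ a.e.} \tag{4.3}$$

*Proof.* Let $\sigma=\pm1$ be the chosen sign, $h=v/\phi$ and $\beta=1-2/q$. For $k\in[\frac12,\frac32]$, put
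$$z_k=(\sigma(h-k))_+,\qquad B_k(h)=\sigma\int_k^hp|r|^{q-2}(\sigma(r-k))_+\,dr,\qquad Y_k=\int B_k(h)\,d\mu.$$
Considering small and large $z_k$ separately gives, uniformly in $k$,
$$c(z_k^2+z_k^q)\le B_k(h)\le C(z_k^2+z_k^q). \tag{4.4}$$

As a function of $h^{[p]}$, the quantity $B_k$ is $C^1$ with derivative $\sigma z_k$. Since $h^{[p]}\in W^{1,2}(0,\tau;L^{q'}(\mu))$, the function $Y_k$ is absolutely continuous, and $Y_k'=\langle\partial_sv^{[p]},\sigma\phi z_k\rangle$.

Write (1.2) as
$$\partial_sv^{[p]}+A(v-k\phi)=\lambda\phi^p(h^{[p]}-k),$$
and test it with $\sigma\phi z_k=\sigma(\sigma(v-k\phi))_+\in X$. On $\{z_k>0\}$ we have $|h^{[p]}-k|\le C(z_k+z_k^p+|k-1|)$. So (F2) gives
$$Y_k'+\|\phi z_k\|^2\le CY_k+C|k-1|\int z_k\,d\mu. \tag{4.5}$$
For $k=1$, Gronwall's lemma yields (4.2).

Now let
$$k_j=1+\sigma\delta(1-2^{-j}),\qquad s_j=\tau(1-2^{-j}),\qquad M_j=\sup_{[s_j,\tau]}Y_{k_j}.$$
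If some $M_j$ vanishes, the conclusion of (4.3) holds, so assume that all are positive. Fix $j$, work on $[s_j,\tau]$, and write $z=z_{k_{j+1}}$ and $Y=Y_{k_{j+1}}$. We have $z\le z_{k_j}$, and $z_{k_j}\ge\delta2^{-j-1}$ on $\{z>0\}$. Hence
$$\mu\{z>0\}\le C4^j\delta^{-2}M_j,\qquad |z|_q^q+Y\le CM_j,\qquad \delta\int z\,d\mu\le C2^jM_j.$$
By (4.4), Hölder's inequality and (4.1),
$$Y\le C\big(\mu\{z>0\}^\beta+|z|_q^{q\beta}\big)|z|_q^2\le N_j\|\phi z\|^2,\qquad N_j:=C(4^j\delta^{-2}M_j)^\beta.$$
Thus (4.5) implies $Y'+Y/N_j\le C2^jM_j$. For $s\in[s_{j+1},\tau]$, using $e^{-x}\le1/x$, we obtain
$$Y(s)\le CM_je^{-(s-s_j)/N_j}+C2^jM_jN_j\le C2^j\tau^{-1}M_jN_j.$$
Therefore
$$M_{j+1}\le C8^j\tau^{-1}\delta^{-2\beta}M_j^{1+\beta}.$$
If $C\tau^{-1}\delta^{-2\beta}M_0^\beta\le8^{-1/\beta}$, induction gives $M_j\le8^{-j/\beta}M_0\to0$, and so $\sigma(h(\tau)-1)\le\delta$. By (4.2), the hypothesis of (4.3) implies this condition when $\varepsilon_0$ is small. ∎

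In particular, whenever $H(v(s))$ is small enough,
$$\|v(s+1)/\phi-1\|_\infty\le CH(v(s))^{1/2}. \tag{4.6}$$
No sign condition on $v$ is needed.

**Proof of Theorem B(c).** Let $\mathcal K$ be the closure in $X$ of the functions $f_a=(T-a)^{-1/(q-2)}u(a)$, $t_0/2\le a<T$. It is compact by Lemma 3.2. For $K>0$, take $L=K^{q-2}(T-a)$ in (3.3), so that $v_{a,L}(0)=f_a/K$. The rescaled time $\tau$ corresponds to
$$t=a+\chi(T-a),\qquad \chi=K^{q-2}(1-e^{-\tau}).$$
If $\chi\le\chi_0:=t_0/(2T)$, these times cover $[t_0,T)$, and $T-t$ is comparable to $T-a$. It therefore suffices to verify the hypothesis of (4.3) with $\delta=\frac12$ and $\chi\le\chi_0$, uniformly on $\mathcal K$.

For the upper bound, take $K$ large and $\tau=\chi_0K^{2-q}$. Uniformly for $f\in\mathcal K$,
$$H_+(f/K)\le2K^{-q}\int_{\{f>K\phi\}}|f|^q=o(K^{-q})=o(\tau^{q/(q-2)})\qquad(K\to\infty).$$
The same argument applies to $-u$.

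Now let $\rho_0\ge0$. For $l\ge1$, scaling and Lemma 3.1 give the Bénilan–Crandall inequality $u(lt)\le l^{1/(q-2)}u(t)$. Hence, for $0<t<T$,
$$0<G\rho(t)=\int_t^Tu\le C_t\,u(t)\quad\text{a.e.}$$
The profiles are also positive, by (F3). So every $f\in\mathcal K$ is positive a.e. By Dini's theorem, $H_-(f/K)\to0$ uniformly on $\mathcal K$ as $K\downarrow0$. Taking $\tau=1$ and $K$ small gives the lower bound. ∎

## 5. The Łojasiewicz–Simon inequality

For a positive stationary solution $\phi$, with $\mu$ as above and any $q<2^*$, $q\neq2$, define
$$\Gamma f=\lambda\phi^{-1}G(\phi^pf).$$
The operator $\Gamma:L^{q'}(\mu)\to L^q(\mu)$ is compact, symmetric and order preserving, and $\Gamma1=1$. In particular, it is a contraction on $L^\infty$. For $q>2$ it is compact, self-adjoint and positive definite on $L^2(\mu)$.

In the rest of this section, $q>2$.

**Lemma 5.1.** *Some power $\Gamma^N$ maps $L^2(\mu)$ boundedly into $L^\infty$.*

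*Proof.* By Riesz–Thorin interpolation, $\Gamma:L^a(\mu)\to L^{pa}(\mu)$ for $a\ge q'$. Since $p>1$, it suffices to show that $\Gamma:L^a(\mu)\to L^\infty$ for large $a$.

For $k\ge0$, let $z=(\Gamma f-k)_+$. By (4.1) and (F2),
$$c|z|_q^2\le\mathcal E(\phi\Gamma f-k\phi,\phi z)=\lambda\int(f-k)z\,d\mu\le\lambda|f|_a|z|_q\,\mu\{\Gamma f>k\}^{1/q'-1/a}.$$
Thus, for $l>k$,
$$(l-k)^q\mu\{\Gamma f>l\}\le C|f|_a^q\,\mu\{\Gamma f>k\}^{p-q/a}.$$
For large $a$ the last exponent exceeds $1$. The iteration used in Proposition 4.1 (Stampacchia's lemma) then gives $\Gamma f\le C|f|_a$. Apply this also to $-f$. ∎

We next recall Simon's reduction [Si]. Let $\phi$ be any nonzero stationary solution. The functional $J$ is $C^2$ on $X$, and $J''(\phi)=L_\phi$ is a compact perturbation of $A$. Choose a basis $\psi_1,\dots,\psi_n$ of $\ker L_\phi$ that is orthonormal for the weight $|\phi|^{q-2}$. Put
$$\ell_i=|\phi|^{q-2}\psi_i,\qquad \xi_i(f)=\langle\ell_i,f-\phi\rangle,\qquad \mathcal N(f)=J'(f)+\sum_i\xi_i(f)\ell_i.$$
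Pairing with the $\psi_i$ shows that $\mathcal N'(\phi)$ is injective. It has Fredholm index zero, so $\mathcal N$ is a $C^1$ diffeomorphism near $\phi$. For small $\xi\in\mathbb R^n$, define
$$\Psi(\xi)=\mathcal N^{-1}\Big(\sum_i\xi_i\ell_i\Big),\qquad j(\xi)=J(\Psi(\xi)).$$

Since $\mathcal N(f)-\mathcal N(\Psi(\xi(f)))=J'(f)$, we have, for $f$ near $\phi$,
$$\|f-\Psi(\xi(f))\|\le C\|J'(f)\|_*. \tag{5.1}$$
Hence $\|J'\|_*\le C\|J'(f)\|_*$ on the segment joining these two points. It follows that
$$|J(f)-j(\xi(f))|\le C\|J'(f)\|_*^2,\qquad |\nabla j(\xi(f))|\le C\|J'(f)\|_*. \tag{5.2}$$

**Proposition 5.2.** *If $\phi>0$, or $q$ is even, or $n=0$, then there is $\alpha\in(0,\frac12]$ such that*
$$|J(f)-J(\phi)|^{1-\alpha}\le C\|J'(f)\|_* \tag{5.3}$$
*for all $f$ in an $X$-neighbourhood of $\phi$. If $n=0$, one can take $\alpha=\frac12$.*

*Proof.* For $n=0$, this is (5.2). Otherwise it suffices to prove that $j$ is real analytic near $0$. Indeed, Łojasiewicz's inequality then gives $|j(\xi)-j(0)|^{1-\alpha}\le C|\nabla j(\xi)|$, and (5.2) yields (5.3). If $q$ is even, then $J$ and $\mathcal N$ are polynomials, so $j$ is analytic.

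Let $\phi>0$. As in [FS], we use perturbations that are small relative to $\phi$. Lemma 5.1 takes the place of boundary regularity.

The functions $e_i=\psi_i/\phi$ form an orthonormal basis of $\ker(\mathrm{Id}-p\Gamma)$ in $L^2(\mu)$, and they are bounded by Lemma 5.1. Let $P$ be the orthogonal projection onto their span. By the binomial series,
$$\mathcal F(h)=h-\Gamma(h^p)+(\lambda p)^{-1}P(h-1)$$
is analytic from $\{|h-1|_\infty<1\}$ to $L^\infty$, and $\mathcal F(1)=0$. If $\phi h\in X$, then $\mathcal F(h)=\phi^{-1}G\mathcal N(\phi h)$.

The derivative $\mathcal F'(1)=\mathrm{Id}-p\Gamma+(\lambda p)^{-1}P$ is invertible on $L^2(\mu)$ by the spectral theorem. Suppose $f\in L^2(\mu)$ and $\mathcal F'(1)f$ is bounded. Then $g=f-p\Gamma f$ is bounded, and so is
$$f=\sum_{i<N}(p\Gamma)^ig+(p\Gamma)^Nf.$$
Thus $\mathcal F'(1)$ is invertible on $L^\infty$.

The analytic inverse function theorem now gives an analytic map $\xi\mapsto h_\xi\in L^\infty$ with $h_0=1$ and $\mathcal F(h_\xi)=(\lambda p)^{-1}\sum\xi_ie_i$. This equation expresses $\phi h_\xi$ as $\lambda G(\phi^ph_\xi^p)$ plus a linear combination of the $\psi_i$ with analytic coefficients. So $\xi\mapsto\phi h_\xi$ is analytic into $X$, and $\mathcal N(\phi h_\xi)=\sum\xi_i\ell_i$. Hence $\Psi(\xi)=\phi h_\xi$ for small $\xi$, and
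$$j(\xi)=\frac12\|\phi h_\xi\|^2-\frac\lambda q\int h_\xi^q\,d\mu$$
is analytic. ∎

## 6. Proof of Theorem B(a) and (b)

### Convergence

Let $q>2$. We first show that (5.3) at a point $\phi\in\omega$ implies $v(s)\to\phi$.

Put $E(s)=J(v(s))-J(\phi)$, which decreases to $0$. If $E$ vanishes at some time, $v$ is constant afterwards by (3.1). Otherwise, choose $\delta>0$ such that (5.3) holds on the closed $\delta$-ball about $\phi$. While $v$ is in this ball, (3.1) and (3.4) give
$$-(E^\alpha)'\ge c\|y'\|_2,\qquad E'\le-cE^{2-2\alpha}. \tag{6.1}$$

Take $s_n\to\infty$ with $v(s_n)\to\phi$. Suppose that for infinitely many $n$ there is a first time $s_n'>s_n$ with $\|v(s_n')-\phi\|=\delta$. Then
$$\|y(s_n')-y(s_n)\|_2\le CE(s_n)^\alpha\to0.$$
So $v(s_n')\to\phi$ in $L^q$, and hence in $X$ by compactness of the orbit. This is a contradiction. Therefore (6.1) holds for all large $s$, and
$$\|y(s)-\phi^{[q/2]}\|_2\le CE(s)^\alpha\le Cs^{-\nu} \tag{6.2}$$
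for some $\nu>0$. The decay is exponential if $\alpha=\frac12$. By compactness, $v(s)\to\phi$ in $X$.

Together with Proposition 5.2 and the symmetry $u\mapsto-u$, this proves cases (i) and (ii), and case (iii) when the kernel is trivial.

Suppose $\dim\ker L_\phi=1$. We follow an idea of Haraux and Jendoubi [HJ]. If $\omega\ne\{\phi\}$, then the compact connected set $\omega$ contains a connected set $\omega'$ with more than one point, lying in an arbitrarily small neighbourhood of $\phi$. By (5.1), $f=\Psi(\xi(f))$ on $\omega'$. Thus $\xi(\omega')$ is a nondegenerate interval, and $j=J(\phi)$ on it. Choose $\phi'\in\omega'$ with $\xi(\phi')$ in the interior of this interval. Then (5.2) gives (5.3) at $\phi'$, with $\alpha=\frac12$. Hence $\omega=\{\phi'\}$, a contradiction.

Finally, let $1<q<2$ and $0<\phi\in\omega$. For $\psi\in\omega$, the function $h=\psi/\phi$ satisfies $h=\Gamma h^{[p]}$. The equality $J(\psi)=J(\phi)$ gives $\int|h|^qd\mu=\mu(\Omega)$. Being symmetric and order preserving with $\Gamma1=1$, the operator $\Gamma$ does not increase $L^q(\mu)$ norms. Since $p<1$,
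$$\mu(\Omega)=\int|h|^qd\mu\le\int|h|^{pq}d\mu\le\Big(\int|h|^qd\mu\Big)^p\mu(\Omega)^{1-p}=\mu(\Omega).$$
Equality in Hölder's inequality forces $|h|=1$. Then $1-h=\Gamma(1-h)$, and (F3) gives $h\equiv1$ or $h\equiv-1$. As $\omega$ is connected, $\omega=\{\phi\}$. This proves (a).

### Rates

Let $q>2$ and $v\to\phi>0$. Put
$$h=v/\phi,\qquad g=h^{[p]}-1,\qquad \varepsilon(s)=|g(s)|_\infty.$$
By (4.6) and (6.2), $\varepsilon(s)\le Cs^{-\nu}$, and $\varepsilon$ decays exponentially if $\ker L_\phi=\{0\}$. From now on $s$ is large. Then $|g|$ is comparable to $|h-1|$, $H(v)$ is comparable to $|g|_2^2$, and
$$h-1=g/p+\mathcal R,\qquad |\mathcal R|\le C\varepsilon|g|.$$

We adapt the cone argument of Merle and Zaag, used for this problem in [CMS]. Working in the dual norm avoids any need for estimates on time derivatives. Equation (1.2) reads
$$\Gamma g'=\lambda\Gamma g-\lambda(h-1).$$
The quantity $Q=(g,\Gamma g)_{L^2(\mu)}=\lambda\|v^{[p]}-\phi^p\|_*^2$ therefore satisfies
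$$\tfrac12Q'=\lambda Q-\lambda(g,h-1)_{L^2(\mu)}\le\lambda Q-c|g|_2^2.$$
Hence $\int_s^{s+1}H(v)\le CQ(s)$. Applying (4.2) from a suitable time in $[s,s+1]$, and then (4.6), we get
$$\varepsilon(s+2)\le CQ(s)^{1/2}. \tag{6.3}$$

Take an orthonormal basis of $L^2(\mu)$ consisting of eigenfunctions of $\Gamma$, with eigenvalues $1/\nu_i$, where $\nu_i\to\infty$. The numbers $\lambda\nu_i$ are the eigenvalues $\Lambda$ in Theorem B(b). Let $g_i,\mathcal R_i$ be the coefficients of $g,\mathcal R$. Then
$$\tfrac12(g_i^2/\nu_i)'=-\lambda\Big(\frac1p-\frac1{\nu_i}\Big)g_i^2-\lambda g_i\mathcal R_i.$$
Define
$$a=\sum_{\nu_i\le p}\frac{g_i^2}{\nu_i},\qquad b=Q-a,\qquad D=\lambda\sum_{\nu_i>p}\Big(\frac1p-\frac1{\nu_i}\Big)g_i^2.$$
We have $D\ge\gamma b$ and $|g|_2^2\le C(a+D)$. Differentiating the finite sum $a$, and subtracting the result from the identity for $Q'$, gives
$$a'\ge-C\varepsilon(a+D),\qquad b'\le-2D+C\varepsilon(a+D).$$
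Since $b\le D/\gamma$ and $\varepsilon\to0$, there is $s_0$ such that
$$(ka-b)'\ge-C_k\,\varepsilon\,(ka-b)\qquad\text{for }k=1,2\text{ and }s\ge s_0. \tag{6.4}$$

*Case 1: $a\le b$ on $[s_0,\infty)$.* Then $Q\le2b$, and $b'\le-(2-C\varepsilon)\gamma b$ for large $s$. So $Q$ decays exponentially, and $\varepsilon$ is integrable by (6.3). Using the differential inequality once more gives $Q\le Ce^{-2\gamma s}$. Thus $\varepsilon\le Ce^{-\gamma s}$.

*Case 2: $a>b$ at some time $s_1\ge s_0$.* By (6.4) with $k=1$, this inequality persists. Hence $U=2a-b$ satisfies $0<Q/2\le U\le2Q$. By (6.4) with $k=2$, we have $U(s-2)\le CU(s)$. So (6.3) gives $\varepsilon\le CU^{1/2}$, and therefore $U'\ge-CU^{3/2}$. It follows that $Q^{1/2}\ge c/s$. Both quantities in Theorem B(b) are at least $cQ^{1/2}$, so they are at least $c/s$. This case cannot occur if $\ker L_\phi=\{0\}$.

It remains to transfer the upper bounds to $X$. The identity
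$$E=\frac12\|v-\phi\|^2-\frac\lambda q\int\big(h^q-1-q(h-1)\big)d\mu$$
gives $E\le\frac12\|v-\phi\|^2\le E+C\varepsilon^2$. By monotonicity and (4.2), $E(s+1)\le\int_s^{s+1}E\le C\varepsilon(s)^2$. By (4.6), $\varepsilon(s+1)\le C\varepsilon(s)$. Hence $\|v(s+1)-\phi\|\le C\varepsilon(s)$, which completes the proof. ∎

## 7. Proof of Theorem C

Threshold sets of this kind are familiar from the theory of strongly monotone semiflows of Hirsch and Matano. Here the equation is singular on the moving zero set of $u$. We obtain the required strict monotonicity by applying Picone's inequality to the potential of the difference of two solutions. We first need a weak Harnack inequality in measure.

**Lemma 7.1.** *For each $c_0\in(0,|\Omega|)$ there is $c_1>0$ with the following property. If $Z=Gr$ with $0\le r\in L^{q'}$, and $k>0$, then*
$$|\{Z\ge k\}|\ge c_0\quad\Longrightarrow\quad|\{Z\le c_1k\}|<c_0.$$

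*Proof.* The set
$$\mathcal C=\Big\{(A+1)^{-1}f:\ 0\le f\le1,\ \int f\ge c_0\Big\}$$
is compact in $L^2$ by (F1). Its elements are positive a.e. by (F3). Hence $|\{F\le c\}|\to0$ as $c\downarrow0$, uniformly for $F\in\mathcal C$. Since $(A+1)Z\ge k\mathbf 1_{\{Z\ge k\}}$, we have $Z\ge kF$ for some $F\in\mathcal C$. ∎

**Proof of (a).** The sets $\pm\mathcal P$ are disjoint by Lemma 3.1. They are cones because of the scaling $u\mapsto ku(k^{2-q}t)$. If $\rho_0\in\mathcal P$, all profiles are nonnegative, so $v$ converges to a positive profile $\phi$ by Theorem B(a). The converse follows from (4.6).

To prove openness, choose $s>0$ with $H_-(v(s))<\varepsilon_0/4$. For a nearby datum, let $\tilde v$ be the rescaling (3.3) with $a=0$ and the same $L=T$. By Theorem A(c), $H_-(\tilde v(s))<\varepsilon_0/4$. Then (4.3) gives $\tilde v(s+1)\ge\phi/2$, so the nearby datum is in $\mathcal P$.

**Proof of (b).** Let $u_1\le u_2$ be the two solutions and $T_1,T_2$ their extinction times, with extinction time $0$ for the zero datum. If $T_1<T_2$, then $\rho_2\in\mathcal P$. If $T_2<T_1$, then $\rho_1\in-\mathcal P$. It remains to derive a contradiction from
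$$T_1=T_2>0,\qquad\rho_1\notin-\mathcal P.$$
Under these assumptions, the rescaled solutions satisfy $v_1\le v_2$, and $(v_1(s))_+\ne0$ for all $s>0$. By (a) and Theorem B(a), also $\psi_+\ne0$ for every $\psi$ in the limit set $\omega_1$ of $v_1$.

*Step 1: a logarithmic estimate.* Put
$$\zeta=v_2-v_1,\qquad r=v_2^{[p]}-v_1^{[p]},\qquad Z=Gr.$$
Then
$$\partial_sZ=\lambda Z-\zeta,\qquad r\ge p(v_1)_+^{q-2}\zeta\ge0.$$
By Theorem A(a), we can choose representatives such that, for a.e. $x$, the functions $v_i(x,\cdot)$ are continuous and $Z(x,\cdot)$ is $C^1$ on $(0,\infty)$. The function $e^{-\lambda s}Z(x,s)$ is nonincreasing in $s$. By (F3), for each $s$ either $Z(s)=0$ or $Z(s)>0$ a.e.

For $0<s<s'$ with $Z(s')\ne0$, define
$$W=\int_s^{s'}\frac\zeta Z=\lambda(s'-s)-\log\frac{Z(s')}{Z(s)}\ge0,\qquad \underline v(x)=\min_{\sigma\in[s,s']}(v_1(x,\sigma))_+.$$
Integrating (F4) in time gives
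$$p\int\underline v^{\,q-2}f^2\,W\,dx\le(s'-s)\|f\|^2\qquad\text{for all }f\in X. \tag{7.1}$$

*Step 2: $Z$ never vanishes.* Since the data differ, $Z(s)\ne0$ for small $s$. Suppose that $s_1$ is its first zero, and let $f=(v_1(s_1))_+\neq0$. By pointwise continuity, there is $s\in(0,s_1)$ such that $\min_{[s,s_1]}v_1(x,\cdot)>0$ on a set of positive measure. As $s'\uparrow s_1$, we have $W\uparrow\infty$ a.e. This contradicts (7.1).

Let $m(s)$ be a median of $Z(s)$, so that both $\{Z(s)\ge m(s)\}$ and $\{Z(s)\le m(s)\}$ have measure at least $|\Omega|/2$. Then $m(s)>0$. By Lemma 3.2, $m$ is bounded on $[1,\infty)$.

*Step 3: the median grows exponentially.* Fix $\vartheta\in(1/p,1)$, and put $b=1-1/(p\vartheta)>0$. The set $\omega_1$ is compact in $L^q$, and $\psi_+\ne0$ on it. So there is $c_0\in(0,|\Omega|/2)$ such that, for all $\psi\in\omega_1$ and all measurable $B\subset\Omega$,
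$$\int_B\psi_+^q\ge\frac b2\int_\Omega\psi_+^q\quad\Longrightarrow\quad|B|\ge2c_0. \tag{7.2}$$
Take $c_1$ from Lemma 7.1, and choose $L>0$ with $c_1^2e^{(1-\vartheta)\lambda L}\ge2$. We claim that
$$m(s+L)>2m(s)\qquad\text{for all large }s. \tag{7.3}$$

Suppose that (7.3) fails along a sequence $s_n\to\infty$. Passing to a subsequence, we may assume $v_1(s_n)\to\psi\in\omega_1$. Let $W_n$ and $\underline v_n$ correspond to the interval $[s_n,s_n+L]$. With $y_1=v_1^{[q/2]}$,
$$\big|\underline v_n^{\,q/2}-(y_1(s_n))_+\big|\le\int_{s_n}^{s_n+L}|y_1'|\,ds.$$
The right side tends to $0$ in $L^2$ by (3.1). Hence $\underline v_n\to\psi_+$ in $L^q$, and $\underline v_n^{\,q-2}\psi_+^2\to\psi_+^q$ in $L^1$.

By (F2), $\|\psi_+\|^2\le\lambda\int\psi_+^q$. So (7.1) with $f=\psi_+$ and Chebyshev's inequality give
$$\int_{\{W_n>\vartheta\lambda L\}}\underline v_n^{\,q-2}\psi_+^2\le\frac1{p\vartheta}\int\psi_+^q=(1-b)\int\psi_+^q.$$
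By (7.2), the set $B_n=\{W_n\le\vartheta\lambda L\}$ has measure at least $2c_0$ for large $n$. On this set,
$$Z(s_n+L)\ge e^{(1-\vartheta)\lambda L}Z(s_n).$$

Lemma 7.1 gives $|\{Z(s_n)\le c_1m(s_n)\}|<c_0$. Therefore
$$Z(s_n+L)\ge c_1e^{(1-\vartheta)\lambda L}m(s_n)$$
on a set of measure at least $c_0$. A second application of the lemma gives
$$|\{Z(s_n+L)\le2m(s_n)\}|<c_0<|\Omega|/2.$$
Thus $m(s_n+L)>2m(s_n)$, contrary to the choice of $s_n$.

This proves (7.3), which is impossible for a positive bounded function $m$. Part (b) follows.

**Proof of (c).** By Lemma 3.1, $\eta\in\mathcal P$. Since $\pm\mathcal P$ are open cones, $\rho_0+\tau\eta\in\pm\mathcal P$ when $\pm\tau$ is large. A line is connected, so $\rho_0+\tau_0\eta\in\mathcal S$ for some $\tau_0$. By (b), the points with $\tau>\tau_0$ lie in $\mathcal P$, and those with $\tau<\tau_0$ lie in $-\mathcal P$.

Set $\tau_\eta(\rho_0)=\tau_0$. For every $c\in\mathbb R$, the sets
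$$\{\tau_\eta<c\}=\mathcal P-c\eta\qquad\text{and}\qquad\{\tau_\eta>c\}=-\mathcal P-c\eta$$
are open. Hence $\tau_\eta$ is continuous. ∎

Finally, we justify the assertion about data in $X$ made after Theorem C. The map $u_0\mapsto u_0^{[p]}$ is continuous from $X$ to $X^*$, which gives openness. For nonzero $f\ge0$ in $X$, part (b) shows that $(u_0+\tau f)^{[p]}\in\mathcal S$ for at most one $\tau$, which gives density.
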